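\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gnm}{G(n,m)}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\eq}{\mathrm{eq}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the stability of large cuts in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hoshen, Samotij, and Zhukovskii proved that all nearly-maximum cuts of a random graph typically agree on all but $o(n)$ vertices.
  We give a short proof of their theorem, including its non-asymptotic form.
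  In place of an induction along a sequence of random graphs, we use a single symmetry: two random non-edges can be exchanged.
  The argument also gives better error bounds and applies whenever $np(1-p) \to \infty$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

For an integer $r \ge 2$, an \emph{$r$-cut} of a graph divides its vertices into $r$ (possibly empty) parts.
The \emph{size} of the cut counts the edges whose ends it separates, and its \emph{deficit} is the amount by which this falls short of the size of a largest $r$-cut.
An $n$-vertex graph \emph{admits a $(d,r,\alpha)$-core} if it has disjoint vertex sets $S_1, \dotsc, S_r$, each with more than $(1/r-\alpha)n$ elements, such that every $r$-cut with deficit at most $d$ has one of these sets inside each of its parts.

Brightwell, Panagiotou, and Steger~\cite{BPS} showed that the maximum $2$-cuts of a random graph are whp\footnote{With high probability, that is, with probability $1-o(1)$ as $n \to \infty$.} close to one another, and they predicted the existence of a core.
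Hoshen, Samotij, and Zhukovskii~\cite{HSZ} proved this prediction and found the order of the deficit at which the core disappears.
They used the result to locate the sharp threshold for Simonovits's theorem in $\Gnp$.

Our purpose is to give a simpler proof.
We start with the qualitative statement and defer the non-asymptotic one to Section~\ref{sec:rigidity}.

\begin{thm}
  \label{thm:main}
  Fix an integer $r \ge 2$ and a real $\alpha > 0$, and suppose that $p = p(n)$ is such that $\sigma \coloneqq \sqrt{np(1-p)} \to \infty$.
  \begin{enumerate}[label=(\roman*)]
  \item
    \label{item:core}
    For $d = o(\sigma)$, the graph $\Gnp$ whp admits a $(d,r,\alpha)$-core.
  \item
    \label{item:no-core}
    For $d \ge 20\sigma/\alpha$, whp every set of at least $\alpha n$ vertices is split by some $r$-cut of $\Gnp$ with deficit at most $d$.
  \end{enumerate}
\end{thm}

When $p$ is bounded away from one, $\sigma = \Theta(\sqrt{np})$ and this is \cite[Theorem~1.1]{HSZ}.

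The idea behind~\ref{item:core} is as follows.
Define the cost of a pair of vertices to be the loss incurred by insisting that a cut separates it, and let $e$ and $f$ be two random non-edges of the random graph $G$.
Adding $e$ lowers the cost of $e$ by one (or to zero), whereas adding $f$ does not lower it at all if $f$ crosses the maximum cut.
However, by symmetry, comparing the costs of $e$ in $G \cup e$ and in $G \cup f$ amounts to comparing the costs of a random edge and a random non-edge of the one graph $G \cup f$.
These have almost the same tails, because the pairs whose cost exceeds a given level form a disjoint union of cliques.
Thus the cost of $e$ is unlikely to fall into any given interval $(t,t+1]$ with $t \ge 0$, and so few pairs inside the maximum cut are cheap to separate.

\subsection{Relation to previous works}

Rigidity and cores originate in the work of DeMarco and Kahn~\cite{DK}, and Hoshen~\cite{Hos} has recently shown that cores exist in random $3$-uniform hypergraphs.
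We take from~\cite{HSZ} the observations that adding a pair as an edge makes it cheaper to separate, that the added pair is a random edge of the new graph, and that an edge-distribution estimate applies to the set of pairs that no large cut separates.
The cost of a pair is a one-sided version of what Newman and Stein call the flexibility of an edge in a spin glass, see~\cite{NS}; our use of it is modelled on the thresholds in the isolation lemma of Mulmuley, Vazirani, and Vazirani~\cite{MVV}.

The proof in~\cite{HSZ} bounds the expected number of unseparated pairs from below by an induction on $d$ that passes through $\Gnm, \dotsc, G(n,m+d+1)$ and has a separate base case concerning critical edges.
It then needs a matching upper bound on that number, to pass from expectation to probability, and an extremal lemma, to pass from pairs to a core.
Here, the second non-edge $f$ lets us count the cheap pairs directly, for all $d$ at once and with no knowledge of the sizes of the parts.
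Rigidity and the existence of a core then follow from one application of Markov's inequality each.
The short proof of~\ref{item:no-core} is that of~\cite{HSZ}, and we include it for completeness.
Apart from elementary probability, we rely only on Hoeffding's inequality.

\subsection*{Organisation}

Section~\ref{sec:rigidity} opens with the non-asymptotic statements, Theorem~\ref{thm:rigidity} and Corollary~\ref{cor:core}.
Sections~\ref{sec:dynamics} and~\ref{sec:distribution} contain one lemma each, and Section~\ref{sec:proof-rigidity} combines them to prove Theorem~\ref{thm:rigidity}.
The last two subsections deduce Corollary~\ref{cor:core} and Theorem~\ref{thm:main}.

\section{Rigidity}
\label{sec:rigidity}

We regard a graph on $\{1, \dotsc, n\}$ as a subset of $K_n$, the set of all $N \coloneqq \binom{n}{2}$ pairs.
For a partition $\Pi$ of the vertices, $\ext(\Pi)$ consists of the pairs that $\Pi$ separates and $\inn(\Pi)$ of all the other pairs.
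Let $r \ge 2$ and $d \ge 0$ be integers.
Following~\cite{HSZ}, write $\eq_d^r(G)$ for the set of pairs separated by no $r$-cut of $G$ with deficit at most $d$.
This defines an equivalence relation, whose classes are the \emph{$(d,r)$-components} of $G$.
The graph $G$ is \emph{$(d,r,\eps)$-rigid} if $|\eq_d^r(G)| \ge (1-\eps)N/r$.

As in~\cite{BPS}, list all $r$-cuts in some fixed order and let $\Pi_G$ be the first one that is maximum in $G$.
Until Section~\ref{sec:proof-main}, $m$ is an integer with $0 < m < N$ and
\[
  p \coloneqq m/N, \qquad \sigma = \sigma_m \coloneqq \sqrt{np(1-p)}.
\]
All parameters, including $r$, may depend on $n$.

\begin{thm}
  \label{thm:rigidity}
  If $G \sim \Gnm$, then
  \[
    \Ex\big|\inn(\Pi_G) \setminus \eq_d^r(G)\big| \le \frac{50(d+1)}{\sigma} \cdot N.
  \]
\end{thm}

\begin{cor}
  \label{cor:core}
  For all $\eps > 0$ and $0 < \alpha \le 1/(3r)$,
  \begin{align}
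    \label{eq:rigid}
    \Pr\big(\Gnm \text{ is not $(d,r,\eps)$-rigid}\big) & \le \frac{120r(d+1)}{\eps\sigma}, \\
    \label{eq:core}
    \Pr\big(\Gnm \text{ admits no $(d,r,\alpha)$-core}\big) & \le \frac{120r(d+1)}{\alpha\sigma}.
  \end{align}
\end{cor}

This contains the full form of the main result of~\cite{HSZ}.
Indeed, for $m \le (1-\delta)N$ and $\alpha < 1/(r^2+r)$, the corresponding bounds in \cite[Theorem~2.1 and Corollary~2.2]{HSZ} are $Cr\eta/\eps$ and $Cr^2\eta/\alpha$, where $C$ is an absolute constant and
\[
  \eta \coloneqq \left(\frac{d+1}{\delta}+r\right)\sqrt{\frac{n}{m}} + \sqrt[4]{\frac{n}{m}},
\]
while $\sigma^2 \ge \delta m/n$ gives $(d+1)/\sigma \le \eta$.\footnote{The event in \cite[Corollary~2.2]{HSZ} is that the $r$ largest $(d,r)$-components have at least $n/r - \alpha n > n/(r+1)$ vertices each. It holds whenever the graph admits a $(d,r,\alpha)$-core. Note also that $1/(r^2+r) \le 1/(3r)$.}
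Since there is no fourth root in~\eqref{eq:core}, for $d=0$ and fixed $r$ and $\delta$ it also shows that whp only $\omega\sqrt{n/p}$ vertices lie outside the core, for any $\omega \to \infty$, as stated in the introduction of~\cite{HSZ}.

\subsection{Dynamics of the cost of a pair}
\label{sec:dynamics}

To break ties, give each $r$-cut a bonus in $[0,1)$, strictly decreasing along our list, and call its size plus its bonus its \emph{score}.
Then $\Pi_G$ is the only cut with the top score in $G$.
The \emph{cost} $\gamma_G(e) \ge 0$ of a pair $e$ is the top score minus the best score of an $r$-cut that separates $e$.
For $t \ge 0$, let
\[
  Q_t(G) \coloneqq \{e \in K_n : \gamma_G(e) > t\}.
\]
These sets decrease with $t$.
Each has the form $\inn(\Pi)$, where $\Pi$ is the common refinement of the cuts that score within $t$ of the top.
In particular,
\begin{equation}
  \label{eq:Q}
  Q_0(G) = \inn(\Pi_G) \qquad \text{and} \qquad Q_{d+1}(G) \subseteq \eq_d^r(G).
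\end{equation}

\begin{lemma}
  \label{lemma:dynamics}
  For every graph $G$, all $e, f \in K_n \setminus G$ (possibly equal), and all $t \ge 0$,
  \[
    \1_{e \in Q_t(G) \setminus Q_{t+1}(G)} \cdot \1_{f \in \ext(\Pi_G)} \le \1_{e \in Q_t(G \cup f)} - \1_{e \in Q_t(G \cup e)}.
  \]
\end{lemma}
\begin{proof}
  Adding an edge raises by one the scores of the cuts that separate it and changes no other score. Therefore,
  \[
    \gamma_{G \cup e}(e) = \max\{\gamma_G(e) - 1, 0\}
    \qquad \text{and} \qquad
    \gamma_{G \cup f}(e) \ge \gamma_G(e) - 1 + \1_{f \in \ext(\Pi_G)}.
  \]
  If $\gamma_G(e) > t+1$, then both new costs exceed $t$ and the inequality reads $0 \le 1-1$.
  Otherwise, $e \notin Q_t(G \cup e)$, while $e \in Q_t(G \cup f)$ whenever $\gamma_G(e) > t$ and $f \in \ext(\Pi_G)$.
\end{proof}

\subsection{Distribution of edges and non-edges}
\label{sec:distribution}

Given a graph $G$ with $m$ edges, denote the densities of a set $X \subseteq K_n$ among the edges and among the non-edges by $\rho_1(X) \coloneqq |X \cap G|/m$ and $\rho_0(X) \coloneqq |X \setminus G|/(N-m)$.
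Let
\[
  \Delta = \Delta(G) \coloneqq \max_\Pi \big|\rho_1(\inn(\Pi)) - \rho_0(\inn(\Pi))\big|,
\]
where $\Pi$ ranges over the partitions of the vertices into any number of parts.
Since $|X|/N = p\rho_1(X) + (1-p)\rho_0(X)$, every set $X$ of the form $\inn(\Pi)$ satisfies
\begin{equation}
  \label{eq:densities}
  \big| |X|/N - \rho_0(X) \big| \le \Delta
  \qquad \text{and} \qquad
  \big| |X \cap G| - p|X| \big| \le m(1-p)\Delta \le \sigma^2 n\Delta/2.
\end{equation}
We use Hoeffding's inequality in the following form \cite[Theorems~2 and~4]{Hoe}: if $Y$ is the mean of $m$ entries sampled without replacement from a list of numbers in $[-1,1]$, then $\Pr(|Y - \Ex Y| \ge y) \le 2\exp(-my^2/2)$ for all $y \ge 0$.

\begin{lemma}
  \label{lemma:distribution}
  If $G \sim \Gnm$, then $\Ex\Delta \le 7/\sigma$ and $\Pr(\Delta \ge 7/\sigma) \le \exp(-n)$.
\end{lemma}
\begin{proof}
  Passing to the complement preserves $\Delta$ and $\sigma$, so assume that $p \le 1/2$.
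  For $s \in \{\pm1\}^n$, let $Y_s$ and $Z_s$ be the means of $s_us_v$ over the edges and over the non-edges $uv$ of $G$, respectively.
  If each part of a partition $\Pi$ receives an independent uniform sign, then $s_us_v$ averages to $\1_{uv \in \inn(\Pi)}$.
  Hence $\Delta \le \max_s |Y_s - Z_s|$.
  For fixed $s$, we have $\Ex Y_s = pY_s + (1-p)Z_s$, and so $Y_s - \Ex Y_s = (1-p)(Y_s - Z_s)$.
  By Hoeffding's inequality and the union bound over $s$, for all $x \ge 0$,
  \[
    \Pr(\sigma\Delta \ge x) \le 2^{n+1} \exp\left(-\frac{(n-1)(1-p)x^2}{4}\right) \le \exp\left(-\frac{n(x^2-32)}{16}\right).
  \]
  Setting $x = 7$ gives the second claim. Integrating gives $\Ex[\sigma^2\Delta^2] \le 32 + 16/n < 49$, which implies the first.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigidity}}
\label{sec:proof-rigidity}

We may assume that $\sigma > 50$. Then $N - m \ge 2$, and thus $\sigma_{m+1}^2 \ge \sigma^2/2$.
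Given $G$, let $e$ and $f$ be independent, uniformly random non-edges, and put $G' \coloneqq G \cup f$.
Exchanging $e$ and $f$ shows that $\Pr(e \in Q_t(G \cup e)) = \Pr(f \in Q_t(G'))$, so Lemma~\ref{lemma:dynamics} yields
\[
  \Pr\big(e \in Q_t(G) \setminus Q_{t+1}(G) \text{ and } f \in \ext(\Pi_G)\big) \le \Ex\left[\1_{e \in Q_t(G')} - \1_{f \in Q_t(G')}\right].
\]
The difference on the right vanishes when $e = f$.
Conditioned on $e \neq f$, we have $G' \sim G(n,m+1)$, and $e$ and $f$ are a uniformly random non-edge and a uniformly random edge of $G'$.
The right-hand side is therefore at most $\Ex\Delta(G') \le 10/\sigma$, by Lemma~\ref{lemma:distribution}.
Summing over $t = 0, \dotsc, d$ and writing $U \coloneqq Q_0(G) \setminus Q_{d+1}(G)$, we get
\begin{equation}
  \label{eq:key}
  \Ex\big[\rho_0(U) \cdot \rho_0(\ext(\Pi_G))\big] = \Pr\big(e \in U \text{ and } f \in \ext(\Pi_G)\big) \le \frac{10(d+1)}{\sigma}.
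\end{equation}
A maximum cut separates at least half of the edges, so $\rho_0(\ext(\Pi_G)) \ge 1/2 - \Delta$.
Together with~\eqref{eq:densities}, applied to $Q_0(G)$ and $Q_{d+1}(G)$, this gives
\[
  |U|/N \le \rho_0(U) + 2\Delta \le 2\rho_0(U) \cdot \rho_0(\ext(\Pi_G)) + 4\Delta.
\]
By~\eqref{eq:key} and Lemma~\ref{lemma:distribution}, $\Ex|U|/N \le (20(d+1)+28)/\sigma$.
This proves the theorem, since $U$ contains $\inn(\Pi_G) \setminus \eq_d^r(G)$, by~\eqref{eq:Q}. \qed

\subsection{Derivation of Corollary~\ref{cor:core}}
\label{sec:derivation}

Let $G \sim \Gnm$ and $\xi \coloneqq |\inn(\Pi_G) \setminus \eq_d^r(G)|/N$, so that $\Ex\xi \le 50(d+1)/\sigma$.
As $\Pi_G$ has $r$ parts,
\begin{equation}
  \label{eq:int}
  |\inn(\Pi_G)| \ge \frac{n^2}{2r} - \frac{n}{2} \ge \frac{N}{r} - \frac{n}{2}.
\end{equation}
Thus $G$ is $(d,r,\eps)$-rigid unless $\xi + 1/(n-1) > \eps/r$.
Since $n - 1 \ge \sigma$, Markov's inequality gives~\eqref{eq:rigid}.

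For~\eqref{eq:core}, we also need to know that large cuts are balanced.

\begin{lemma}
  \label{lemma:balanced}
  In every $r$-cut of $G$ with deficit at most $d$, the size of each part is within $\beta n$ of $n/r$, where $\beta \coloneqq 2r\Delta + (d+1)/(np)$.
\end{lemma}
\begin{proof}
  Let $A$ be a largest part and $B$ any other part.
  Moving a single vertex from $A$ to $B$ gains at most $d$ edges, so
  \[
    d|A| \ge \sum_{v \in A} \big(\deg(v,A) - \deg(v,B)\big) = 2|G[A]| + |G[A] \cup G[B]| - |G[A \cup B]|.
  \]
  The second estimate in~\eqref{eq:densities} applies to each of the three edge counts, with the remaining vertices as singleton parts.
  It shows that the right-hand side is at least $p|A|(|A| - 1 - |B|) - 2\sigma^2n\Delta$.
  Dividing by $p|A| \ge \sigma^2/r$, we obtain $|A| - |B| \le 1 + d/p + 2r\Delta n \le \beta n$.
\end{proof}

We claim that $G$ admits a $(d,r,\alpha)$-core whenever $\beta + 2r\xi < \alpha$.
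In that case, the parts $V_1, \dotsc, V_r$ of $\Pi_G$ have at least $n/(2r)$ vertices each.
Every $V_i$ is a union of $(d,r)$-components; let $S_i$ be a largest of them.
Each vertex of $V_i$ is inequivalent to at least $|V_i| - |S_i|$ vertices of $V_i$, so $|V_i|(|V_i| - |S_i|) \le \xi n^2$ and
\[
  |S_i| \ge |V_i| - 2r\xi n \ge (1/r - \beta - 2r\xi)n > (1/r-\alpha)n.
\]
Any two of the sets $S_i$ together have more than $2(1/r - \alpha)n \ge (1/r+\alpha)n$ vertices, so by Lemma~\ref{lemma:balanced} they never share a part of a cut with deficit at most $d$.
This proves the claim.

Finally, we may assume that $\sigma \ge 1$, and thus $np \ge \sigma$.
Then $\Ex[\beta + 2r\xi] \le 120r(d+1)/\sigma$, and Markov's inequality gives~\eqref{eq:core}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-main}

Now let $p$ and $\sigma$ be as in Theorem~\ref{thm:main}.
By Chebyshev's inequality, the number $m$ of edges of $\Gnp$ is whp $pN + o(p(1-p)N)$, in which case $\sigma_m = (1+o(1))\sigma$.
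Condition on such an $m$, so that our graph is $G \sim \Gnm$.
Part~\ref{item:core} follows from~\eqref{eq:core}, as we are free to decrease $\alpha$.

For part~\ref{item:no-core}, we argue as in~\cite{HSZ}.
Let $c(v) \ge 0$ be the least deficit of the $r-1$ cuts obtained from $\Pi_G$ by moving the vertex $v$ out of its part $V$.
These deficits add up to $\deg v - r\deg(v,V)$.
Summing over $v$ and using~\eqref{eq:densities} and~\eqref{eq:int}, we find that
\[
  \sum_v c(v) \le \frac{2m - 2r|\inn(\Pi_G) \cap G|}{r-1} \le \frac{r}{r-1} \cdot \big(1 + \sigma_m^2\Delta\big)n.
\]
By Lemma~\ref{lemma:distribution}, this is whp at most $15\sigma n$, and then at most $15\sigma n/d < \alpha n$ vertices have $c(v) > d$.
Every other vertex $v$ forms a $(d,r)$-component by itself, since $\Pi_G$ separates it from the vertices outside its part and the cut attaining $c(v)$ separates it from the rest.
Hence whp all $(d,r)$-components have fewer than $\alpha n$ vertices. \qed

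\begin{thebibliography}{9}

\bibitem{BPS}
G.~Brightwell, K.~Panagiotou, and A.~Steger.
\newblock Extremal subgraphs of random graphs.
\newblock {\em Random Structures Algorithms}, 41(2):147--178, 2012.

\bibitem{DK}
B.~DeMarco and J.~Kahn.
\newblock Tur\'an's theorem for random graphs.
\newblock arXiv:1501.01340.

\bibitem{Hoe}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Hos}
I.~Hoshen.
\newblock Random Tur\'an theorem for the Fano plane.
\newblock arXiv:2607.28071.

\bibitem{HSZ}
I.~Hoshen, W.~Samotij, and M.~Zhukovskii.
\newblock Stability of large cuts in random graphs.
\newblock arXiv:2402.14620.

\bibitem{MVV}
K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani.
\newblock Matching is as easy as matrix inversion.
\newblock {\em Combinatorica}, 7(1):105--113, 1987.

\bibitem{NS}
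C.~M. Newman and D.~L. Stein.
\newblock Ground state stability and the nature of the spin glass phase.
\newblock arXiv:2110.11229.

\end{thebibliography}

\end{document}
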